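\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\seq{\subseteq}
\def\inv{^{-1}}
\def\smd{\mathbin{\triangle}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\rk{\operatorname{rk}}
\def\Alt{\operatorname{Alt}}

\title{Sharp bounds for stability in a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant proved that a stable subset of a group agrees, up to a null set, with a union of cosets of a finite-index subgroup. We determine the optimal trade-off between the index of the subgroup and the error of the approximation. In particular, a $k$-stable subset of any group has density within $\epsilon$ of $0$ or $1$ in every left coset of a subgroup of index $O_k(\epsilon^{-(k-1)})$, and the exponent $k-1$ cannot be lowered. The best previous exponent was triply exponential in $k$. We also show that the optimal bound in the stable arithmetic regularity lemma with a normal subgroup is a tower of height exactly $k-1$.
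\end{abstract}

\maketitle

\section{Introduction}

A central theme of stable group theory is that sets which do not encode orders are governed by subgroups of finite index. A subset $A$ of a group $G$ is \textbf{$k$-stable} if there are no $a_1,\ldots,a_k,b_1,\ldots,b_k\in G$ such that $a_ib_j\in A$ exactly when $i\leq j$. It is \textbf{stable in $G$} if no such configuration is indexed by an infinite linear order. Our starting point is the following structure theorem.

\begin{theorem}[{Conant \cite[Theorem 1.1]{CoSG}}]\label{thm:conant}
Let $\cB$ be a left-invariant Boolean algebra of sets stable in a group $G$. Then $\cB$ carries a unique left-invariant finitely additive probability measure $\mu$. For each $A\in\cB$ there are a finite-index subgroup $H\in\cB$ and a union $Y$ of left cosets of $H$ such that $\mu(A\smd Y)=0$.
\end{theorem}

The sets stable in $G$ form a bi-invariant Boolean algebra containing every subgroup (see \cite[Section 4]{CoSG}), so we may regard $\mu$ as defined on all of them. If $G$ is finite, it is normalized counting measure. Theorem \ref{thm:conant} gives no bound on $[G:H]$, and none is possible, since $A$ could be a subgroup of large index. The natural question is how large the index has to be in order to reach a given error.

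This question has been studied under the name \emph{stable arithmetic regularity}. For $k$-stable sets in finite abelian groups, Terry and Wolf \cite{TW1,TW2} obtained error $\epsilon$ with index $\exp(\epsilon^{-O_k(1)})$. Conant, Pillay, and Terry \cite{CPT} treated all finite groups, with a normal subgroup and the smaller error $\epsilon\mu(H)$, but without effective bounds. To our knowledge, the best bounds are those of Conant \cite{CoQ}. He obtains error $\epsilon\mu(H)$ with index $O_k(\epsilon^{-N_k})$, where $N_k=k^{\exp^2(2k)}$, and extends this to infinite groups. For a normal subgroup of a finite group, his bound is a tower $\exp^{O_k(1)}(\epsilon\inv)$. Effective bounds for general error functions also appear in \cite{KNW}. Here and below, $\log$ and $\exp$ are to base $2$, and $\exp^n$ is the $n$-fold iterate.

We give an optimal answer, which applies to every set covered by Theorem \ref{thm:conant}. For $A$ stable in $G$, let $\ell(A)$ be the largest $m$ for which there are left translates $F_1,\ldots,F_m$ of $A$ satisfying
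\[
\mu\Big(\bigcap_{j>i}F_j\setminus\bigcup_{j\leq i}F_j\Big)>0\quad\text{for all }0\leq i\leq m.
\]
We will see that $\ell(A)$ is always finite, and that $\ell(A)\leq k-1$ if $A$ is $k$-stable. A finite-index subgroup $H$ is \textbf{$\epsilon$-regular} (for $A$) if every left coset $Q$ of $H$ satisfies $\mu(Q\cap A)\leq\epsilon\mu(H)$ or $\mu(Q\setminus A)\leq\epsilon\mu(H)$. In this case some union $Y$ of left cosets of $H$ satisfies $\mu(Q\cap(A\smd Y))\leq\epsilon\mu(H)$ for every $Q$, and so $\mu(A\smd Y)\leq\epsilon$. Thus Theorem \ref{thm:conant} provides a $0$-regular subgroup.

\begin{theorem}\label{thm:main}
For each $\ell\geq1$ there is an integer $C_\ell\leq 2^{2^{O(\ell)}}$ with the following property. Let $\cB$ be a left-invariant Boolean algebra of sets stable in a group $G$, and let $A\in\cB$ satisfy $\ell(A)\leq\ell$. Fix $\epsilon_0,\ldots,\epsilon_{\ell-1}\in(0,1]$ and set $\epsilon_\ell=0$. Then, for some $0\leq j\leq\ell$, there is an $\epsilon_j$-regular subgroup $H\in\cB$ with
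\[
[G:H]\leq\frac{C_\ell}{\epsilon_0\cdots\epsilon_{j-1}}.
\]
\end{theorem}

Different choices of the $\epsilon_j$ yield the usual forms of stable arithmetic regularity.

\begin{corollary}\label{cor:main}
Let $G$, $\cB$, $A$, $\ell$ be as in Theorem \ref{thm:main} (for instance, $A$ is $k$-stable and $\ell=k-1$), and let $0<\epsilon\leq\frac12$.
\begin{enumerate}[$(a)$]
\item Some $\epsilon$-regular subgroup $H\in\cB$ has index at most $C_\ell\,\epsilon^{-\ell}$.
\item Some subgroup $H\in\cB$ of index $O_\ell(\epsilon^{-(2^\ell-1)})$ is $\epsilon\mu(H)$-regular. In particular, $\mu(A\smd Y)\leq\epsilon\mu(H)$ for some union $Y$ of left cosets of $H$.
\item There are a normal subgroup $N$ of index at most $\exp^\ell(O_\ell(\epsilon\inv\log\epsilon\inv))$ and a union $Y$ of cosets of $N$ such that $\mu(A\smd Y)\leq\epsilon\mu(N)$. If $\cB$ is bi-invariant, then $N\in\cB$.
\end{enumerate}
\end{corollary}

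Theorem \ref{thm:main} is optimal up to the value of $C_\ell$ for every non-increasing sequence of small parameters (Proposition \ref{prop:opt}). The three bounds in the corollary are optimal as well.

\begin{theorem}\label{thm:lower}
Fix $\ell\geq1$ and let $\epsilon>0$ be sufficiently small in terms of $\ell$. For each of the following statements there are a finite group $G$ and an $(\ell+1)$-stable set $A\seq G$ for which it holds. Here $H$ ranges over subgroups of $G$, and $Y$ over unions of left cosets of $H$.
\begin{enumerate}[$(a)$]
\item If $\mu(A\smd Y)\leq\epsilon$, then $[G:H]\geq(8\epsilon)^{-\ell}$.
\item If $H$ is $\epsilon\mu(H)$-regular, then $[G:H]\geq(4\epsilon)^{-(2^\ell-1)}$.
\item If $H$ is normal and $\mu(A\smd Y)\leq\epsilon\mu(H)$, then $[G:H]\geq\exp^\ell(\Omega(\epsilon\inv\log\epsilon\inv))$.
\item \textnormal{(For $\ell$ large.)} If $\mu(A\smd Y)\leq\epsilon\mu(H)$, then $[G:H]\geq\Omega_\ell(\epsilon^{-(2^{\ell-2}-1)})$.
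\end{enumerate}
\end{theorem}

Part $(d)$ concerns the weaker, final assertion of Corollary \ref{cor:main}$(b)$, which is the form taken by the main result of \cite{CoQ}. For that assertion we show that the best exponent is $\Theta(2^k)$, but we do not find its exact value.

The proof of Theorem \ref{thm:main} has two steps. The first involves no group. We show that a set system with no half-graph of height $k$ has an $\epsilon$-good set, in the sense of Malliaris and Shelah \cite{MS}, of density $\Omega_k(\epsilon^{k-1})$. The argument of \cite{MS} has the height of a binary tree in the exponent, and the standard bound on this height is exponential in $k$. Coregliano and Jeronimo \cite{CJ} recently obtained essentially tight bounds for good partitions in terms of such tree heights (Littlestone dimension). We use binary trees only to control constants, and obtain the exponent from a widely branching tree.

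In the second step, we show that a good set in a group lies mostly in one coset of a good subgroup. As in \cite{AFZ,CoQ}, the subgroup is built from approximate stabilizers. The new point is that stability makes the underlying pseudometric an ultrametric up to a constant factor.

Section \ref{sec:pre} collects preliminaries on set systems. The first step is carried out in Section \ref{sec:good}. Section \ref{sec:groups} contains the second step and the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, and Section \ref{sec:rem} contains some closing remarks.

\section{Preliminaries}\label{sec:pre}

Let $\cF$ be a nonempty family of subsets of a nonempty finite set $X$. We identify sets with their indicator functions.

\begin{definition}
A \textbf{ladder of length $m$} consists of points $x_0,\ldots,x_m\in X$ and sets $F_1,\ldots,F_m\in\cF$ such that $x_i\in F_j$ if and only if $i<j$. Let $\ell(\cF)$ be the greatest length of a ladder.
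\end{definition}

\begin{definition}
The \textbf{rank} of a nonempty set $B\seq X$ is defined as follows. We always have $\rk(B)\geq0$, and $\rk(B)\geq r+1$ if, for some $F\in\cF$, both $B\cap F$ and $B\setminus F$ are nonempty and have rank at least $r$.
\end{definition}

By induction, rank is monotone under inclusion, and a set of rank at least $r$ has a subset of size at most $2^r$ and rank at least $r$. A relation with no half-graph of height $k$ codes no binary tree of height $2^{k+2}-2$, by a result of Hodges \cite[Lemma 6.7.9]{Hod}. Since a half-graph of height $\ell+2$ contains a ladder of length $\ell+1$, we have the following.

\begin{fact}\label{fact:hodges}
If $\ell(\cF)\leq\ell$, then $\rk(X)\leq 2^{\ell+4}$.
\end{fact}

\begin{definition}[\cite{MS}]
Given $\epsilon\geq0$, a nonempty set $B\seq X$ is \textbf{$\epsilon$-good} if $\min\{|B\cap F|,|B\setminus F|\}\leq\epsilon|B|$ for all $F\in\cF$. When $\epsilon<\frac12$, each $F\in\cF$ then has a well-defined \textbf{majority value} on $B$.
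\end{definition}

For the rest of this section, and in Sections \ref{sec:good} and \ref{sec:groups}, we fix $\ell\geq1$ and set
\[
t=\ell+1,\qquad D=2^{\ell+4},\qquad c=2^{-(t+2)^2},\qquad \kappa=\tfrac12c^D.
\]
The next lemma is the standard argument from \cite{MS}.

\begin{lemma}\label{lem:MS}
If $\ell(\cF)\leq\ell$, then every nonempty $P\seq X$ has a $c$-good subset of size at least $2\kappa|P|$.
\end{lemma}
\begin{proof}
If $P$ is not $c$-good, then some $F\in\cF$ splits it into two parts of size greater than $c|P|$, and one of these has smaller rank than $P$. Pass to that part and repeat. By Fact \ref{fact:hodges}, we stop after at most $D$ steps.
\end{proof}

\section{Large good sets}\label{sec:good}

The goal of this section is the following result.

\begin{theorem}\label{thm:good}
Suppose $\ell(\cF)\leq\ell$. Fix $\epsilon_0,\ldots,\epsilon_{\ell-1}\in(0,1]$ and set $\epsilon_\ell=0$. Then, for some $0\leq j\leq\ell$, there is an $\epsilon_j$-good set of size at least $\kappa^{j+1}\epsilon_0\cdots\epsilon_{j-1}|X|$.
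\end{theorem}

If this fails, we will build a tree of good sets of height $t$, and extract a ladder which gains one rung from every level. We first treat an idealized version of the tree.

\subsection{Patterns}

We use words over $\{0,1,2\}$. Write $|v|$ for the length of $v$, and $w\wedge v$ for the length of the longest common initial segment of $w$ and $v$. A \textbf{pattern} is an array $\chi(i,j)\in\{0,1\}$, for $1\leq j\leq t$ and $0\leq i\leq j$, such that $\chi(j-1,j)\neq\chi(j,j)$ for all $j$.

\begin{lemma}\label{lem:words}
For any pattern $\chi$ there are words $w_0,\ldots,w_t$ of length $t$, and nonempty words $v_1,\ldots,v_t$ of length at most $t$, such that
\begin{equation}\label{eq:words}
\chi(w_a\wedge v_b,|v_b|)=1\quad\text{if and only if}\quad a<b.
\end{equation}
\end{lemma}
\begin{proof}
We prove the following by downward induction on $i\leq t$. For each word $u$ of length $i$, and each $J\seq\{i+1,\ldots,t\}$ of size $m$, there are words $w_0,\ldots,w_m$ and $v_1,\ldots,v_m$ extending $u$, with $|w_a|=t$ and $|v_b|\in J$, which satisfy \eqref{eq:words}. The lemma is the case $i=0$ and $J=\{1,\ldots,t\}$.

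If $i=t$, then $m=0$ and we take $w_0=u$. Suppose $i<t$. For $e\in\{0,1\}$ let $J_e=\{j\in J:\chi(i,j)=e\}$, and let $n=|J_0|$.

We first choose $w_0,\ldots,w_{n-1}$ and $v_1,\ldots,v_n$ extending $u0$, with $|v_b|\in J_0$, which satisfy \eqref{eq:words}. Apply the induction hypothesis to $u0$ and $J_0\setminus\{i+1\}$. If $i+1\notin J_0$, discard the last $w$. If $i+1\in J_0$, put $v_n=u0$, which is valid since $\chi(i+1,i+1)=1$.

Next we choose $w_{n+1},\ldots,w_m$ and $v_{n+1},\ldots,v_m$ extending $u1$, with $|v_b|\in J_1$, which satisfy \eqref{eq:words}. Apply the induction hypothesis to $u1$ and $J_1\setminus\{i+1\}$, and reindex. If $i+1\notin J_1$, discard the first $w$. If $i+1\in J_1$, put $v_{n+1}=u1$ at the front of the list of $v$'s, which is valid since $\chi(i+1,i+1)=0$.

Finally, let $w_n$ be any word of length $t$ extending $u2$. Every pair $(a,b)$ not yet considered has $w_a\wedge v_b=i$. For such a pair, either $b\leq n\leq a$ and $|v_b|\in J_0$, or $a\leq n<b$ and $|v_b|\in J_1$. So \eqref{eq:words} holds.
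\end{proof}

\subsection{Trees of good sets}

\begin{proposition}\label{prop:tree}
Let $\cT_0=\{B_*\},\cT_1,\ldots,\cT_t$ be families of $c$-good sets, each consisting of pairwise disjoint sets. Suppose that:
\begin{enumerate}[$(i)$]
\item for $j\geq1$, each $B\in\cT_j$ is contained in a member of $\cT_{j-1}$, called its parent;
\item for $j<t$, the children of each $B\in\cT_j$ cover at least half of $B$;
\item for $j\geq1$ and $B\in\cT_j$, some $F_B\in\cF$ is constant on $B$, with value different from its majority value on the parent of $B$.
\end{enumerate}
Then $\ell(\cF)\geq t$.
\end{proposition}
\begin{proof}
For $x\in\bigcup\cT_t$, let $B_j(x)$ be the member of $\cT_j$ containing $x$, and let $\chi_x(i,j)$ be the majority value of $F_{B_j(x)}$ on $B_i(x)$. By $(iii)$, $\chi_x$ is a pattern. There are $2^{t(t+1)/2}$ patterns, and $|\bigcup\cT_t|\geq2^{-t}|B_*|$ by $(ii)$. So there is a pattern $\chi$ such that $\Omega=\{x:\chi_x=\chi\}$ satisfies
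\[
|\Omega|\geq2^{-t(t+3)/2}|B_*|.
\]

We assign to each word $u$ of length at most $t$ a random set $B_u\in\cT_{|u|}$ which meets $\Omega$. The empty word receives $B_*$. Given $B_u$ with $|u|<t$, choose $B_{u0},B_{u1},B_{u2}$ independently among its children, selecting a child $B$ with probability $|B\cap\Omega|/|B_u\cap\Omega|$. For $|w|=t$, choose $x_w$ uniformly from $B_w\cap\Omega$. Each of these choices uses fresh randomness. Then $\Pr(B_u=B)=|B\cap\Omega|/|\Omega|$ for $B\in\cT_{|u|}$. Moreover, if $w$ extends $u$ then, conditional on $B_u$, the point $x_w$ is uniform in $B_u\cap\Omega$.

Write $F_v$ for $F_{B_v}$. We claim that, whenever $|w|=t$ and $1\leq|v|\leq t$,
\begin{equation}\label{eq:fail}
\Pr\big(F_v(x_w)\neq\chi(w\wedge v,|v|)\big)\leq c|B_*|/|\Omega|.
\end{equation}
If $w$ extends $v$, then the probability is $0$, since $F_v$ is constant on $B_v$. Otherwise, let $u$ be the longest common initial segment of $w$ and $v$, and let $i=|u|$. Conditional on $B_u=B$, the set $F_v$ and the point $x_w$ are independent. Since $B_v$ meets $\Omega$, the majority value of $F_v$ on $B$ is $\chi(i,|v|)$. As $B$ is $c$-good, the conditional probability of failure is at most $c|B|/|B\cap\Omega|$. Multiplying by $|B\cap\Omega|/|\Omega|$ and summing over the sets $B\in\cT_i$ which meet $\Omega$ gives \eqref{eq:fail}.

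Take words $w_a$ and $v_b$ from Lemma \ref{lem:words}. Since $t(t+1)2^{t(t+3)/2}c<1$, with positive probability none of the $t(t+1)$ pairs $(w_a,v_b)$ fails. In that event, the points $x_{w_a}$ and the sets $F_{v_b}$ form a ladder of length $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
Let $m_j=\kappa^{j+1}\epsilon_0\cdots\epsilon_{j-1}|X|$ for $0\leq j\leq t$. Suppose that for each $j\leq\ell$ there is no $\epsilon_j$-good set of size at least $m_j$. We construct families as in Proposition \ref{prop:tree}, with $|B|\geq2m_j$ for all $B\in\cT_j$. This contradicts $\ell(\cF)\leq\ell$.

Lemma \ref{lem:MS} provides $B_*$. Given $B\in\cT_j$ with $j\leq\ell$, we choose its children one at a time. Let $R$ be the part of $B$ not yet covered, and stop if $|R|<|B|/2$. Otherwise $|R|\geq m_j$, so $R$ is not $\epsilon_j$-good. Hence, for some $F\in\cF$, both $R\cap F$ and $R\setminus F$ have more than $\epsilon_j|R|$ elements. Let $P$ be the one on which $F$ differs from its majority value on $B$. Note that $P\neq\emptyset$, even if $j=\ell$. By Lemma \ref{lem:MS}, $P$ has a $c$-good subset $B'$ with $|B'|\geq2\kappa\epsilon_jm_j=2m_{j+1}$. Make $B'$ a child of $B$, with $F_{B'}=F$, and continue.
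\end{proof}

\section{Stable subsets of groups}\label{sec:groups}

In addition to the constants from Section \ref{sec:pre}, set
\[
K=2(2t)^t,\qquad\zeta=2^{-D-1},\qquad M=16(D+1)K/\zeta.
\]

\subsection{An ultrametric inequality}

The next lemma builds a ladder from nested intersections of shrinking measure, an idea also used in \cite[Section 3]{CoQ}. We choose each set by a first-passage rule, which keeps the loss to a constant factor.

\begin{lemma}\label{lem:ultra}
Suppose $\ell(\cF)\leq\ell$. Let $\nu$ be a probability measure on $\cF$, and set $\rho(x,y)=\nu\{F:F(x)\neq F(y)\}$. If $\rho(x_{s-1},x_s)\leq\eta$ for all $1\leq s\leq n$, then $\rho(x_0,x_n)\leq K\eta$.
\end{lemma}
\begin{proof}
Suppose not. Let $R_s=\{F\in\cF:x_s\in F\}$ and $\theta=1/(2t)$. After reversing the sequence if necessary, the set $P_0=R_n\setminus R_0$ satisfies $\nu(P_0)>\theta^{-t}\eta$. Put $s_0=n$. For $0\leq j<t$, let $s_{j+1}$ be the least $s$ such that $\nu(P_j\cap R_s)\geq\theta\nu(P_j)$, and put $P_{j+1}=P_j\cap R_{s_{j+1}}$. Since $P_j\seq R_{s_j}\setminus R_0$ and $\nu(P_j)>0$, the index $s_{j+1}$ exists and $1\leq s_{j+1}\leq s_j$.

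For $j<t$ we have $\theta\nu(P_j)\geq\theta^t\nu(P_0)>\eta$. So the minimality of $s_{j+1}$, together with $\nu(R_{s-1}\smd R_s)\leq\eta$, gives
\[
\nu(P_j\cap R_s)<\theta\nu(P_j)+\eta<\nu(P_j)/t\quad\text{for all }s\leq s_{j+1}.
\]
Thus, for $1\leq j\leq t$, we may choose $F_j\in P_{j-1}\setminus(R_{s_j}\cup\cdots\cup R_{s_t})$. Since $P_{j-1}\seq R_{s_i}$ for $i<j$, we have $x_{s_i}\in F_j$ if and only if $i<j$. This is a ladder of length $t$, a contradiction.
\end{proof}

\subsection{From good sets to subgroups}

In this subsection, $X=G$ is a finite group and $\cF$ is closed under left translation. Hence rank and goodness are invariant under left translation. Define the subgroup
\[
G_{\cF}=\{g\in G:Fg=F\text{ for all }F\in\cF\}.
\]

\begin{proposition}\label{prop:subgroup}
Suppose $\ell(\cF)\leq\ell$ and $B\seq G$ is $\delta$-good, where $\delta\geq0$. Then there is an $M\delta$-good subgroup $H\supseteq G_{\cF}$ with $|H|\geq|B|/2$.
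\end{proposition}
\begin{proof}
Let $\pi(H)=\max_{g\in G}|B\cap gH|/|B|$. It suffices to prove the following claim.

\medskip
\noindent\emph{Claim.} If $H\supseteq G_{\cF}$ is a subgroup with $\pi(H)\geq\frac12$ which is not $M\delta$-good, then there is a subgroup $H'\supseteq G_{\cF}$ with $\rk(H')<\rk(H)$ and $\pi(H')\geq\pi(H)-\frac1{2(D+1)}$.
\medskip

Indeed, start from $H=G$ and apply the claim repeatedly. The rank can drop at most $D$ times, so $\pi$ stays above $\frac12$, and we reach an $M\delta$-good subgroup.

To prove the claim, choose $F\in\cF$ whose density $\alpha$ in $H$ satisfies $\min\{\alpha,1-\alpha\}>M\delta$. Then $\beta:=\alpha(1-\alpha)>M\delta/2$. Let $\nu$ be the distribution of $hF$ for uniform $h\in H$, and let $\rho$ be as in Lemma \ref{lem:ultra}. So $\rho(hx,hy)=\rho(x,y)$ for $h\in H$. Put $\eta=\zeta\beta/K$, and let $H'$ be the subgroup generated by $\{y\in H:\rho(1,y)\leq\eta\}$. Since $\rho(1,y)=0$ for $y\in G_{\cF}$, we have $G_{\cF}\seq H'$. Applying Lemma \ref{lem:ultra} to the partial products of a word in the generators, we obtain
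\begin{equation}\label{eq:small}
\rho(1,y)\leq\zeta\beta\quad\text{for all }y\in H'.
\end{equation}

We first show that the rank drops. For a left coset $Q$ of $H'$ in $H$, let $\alpha_Q$ be the density of $F$ in $Q$. The average of $\alpha_Q$ is $\alpha$. Since $\rho(1,y)$ is the probability that $F(z)\neq F(zy)$ for uniform $z\in H$, averaging \eqref{eq:small} over $y\in H'$ gives
\[
\mathbb{E}_Q\,2\alpha_Q(1-\alpha_Q)\leq\zeta\alpha(1-\alpha).
\]
If every $\alpha_Q$ were less than $1-\zeta$, the left side would be at least $2\zeta\alpha$. So some $Q$ has $\alpha_Q\geq1-\zeta$. Choose $T\seq H'$ with $|T|\leq2^D$ and $\rk(T)=\rk(H')$. For uniform $g\in Q$, the probability that $gT\not\seq F$ is at most $2^D\zeta<1$. Hence $\rk(H\cap F)\geq\rk(H')$. Symmetrically, some $Q$ has $\alpha_Q\leq\zeta$, and so $\rk(H\setminus F)\geq\rk(H')$. Therefore $\rk(H)>\rk(H')$.

It remains to estimate $\pi(H')$. Choose $g\in G$ so that $B'=g\inv B\cap H$ has size $\pi(H)|B|$. Then $B'$ is $2\delta$-good, so any member of $\cF$ separates two independent uniform points of $B'$ with probability at most $4\delta$. Hence there is $x\in B'$ such that the average of $\rho(x,y)$ over $y\in B'$ is at most $4\delta$. By Markov's inequality, the proportion of $y\in B'$ with $\rho(x,y)>\eta$ is at most
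\[
\frac{4\delta}{\eta}\leq\frac{8K}{\zeta M}=\frac1{2(D+1)}.
\]
All other points of $B'$ lie in $xH'$, which proves the claim.
\end{proof}

Let $C_\ell=2(M/\kappa)^{\ell+1}$. This is an integer, and $\log C_\ell=O(\ell^32^\ell)$.

\begin{corollary}\label{cor:finite}
Suppose $\ell(\cF)\leq\ell$. Fix $\epsilon_0,\ldots,\epsilon_{\ell-1}\in(0,1]$ and set $\epsilon_\ell=0$. Then, for some $0\leq j\leq\ell$, there is an $\epsilon_j$-good subgroup $H\supseteq G_{\cF}$ of index at most $C_\ell/(\epsilon_0\cdots\epsilon_{j-1})$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:good} with the parameters $\epsilon_j/M$, and then apply Proposition \ref{prop:subgroup} to the resulting good set.
\end{proof}

\subsection{Arbitrary groups}

Let $G$ be any group, let $\cB$ be a left-invariant Boolean algebra of sets stable in $G$, and fix $A\in\cB$. Theorem \ref{thm:conant} gives a finite-index subgroup $H_*\in\cB$ and a union $Y_*$ of its left cosets with $\mu(A\smd Y_*)=0$. Let $N_*$ be the normal core of $H_*$, and let $\cF$ be the family of left translates of $Y_*/N_*$ in the finite group $G/N_*$.

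A Boolean combination of left translates of $A$ has positive measure exactly when the same combination of translates of $Y_*$ is nonempty. So $\ell(A)=\ell(\cF)$, and in particular $\ell(A)$ is finite. Moreover, if $m=\ell(A)$, there are $x_0,\ldots,x_m,g_1,\ldots,g_m\in G$ such that $x_i\in g_jA$ if and only if $i<j$. Then $a_i=g_{m+1-i}\inv$ and $b_j=x_{m-j}$ witness that $A$ is not $m$-stable. Thus $\ell(A)\leq k-1$ whenever $A$ is $k$-stable.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Corollary \ref{cor:finite} to $G/N_*$ and $\cF$, and let $H$ be the preimage in $G$ of the resulting subgroup. Since $Y_*h=Y_*$ for all $h\in H_*$, we have $H_*\leq H$. So $H$ is a finite union of left cosets of $H_*$, and hence $H\in\cB$. Since $H/N_*$ is $\epsilon_j$-good, every left translate of $Y_*$ has density at most $\epsilon_j$ or at least $1-\epsilon_j$ in $H$. Thus $H$ is $\epsilon_j$-regular for $Y_*$, and therefore for $A$.
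\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part $(a)$. Take $\epsilon_j=\epsilon$ for all $j<\ell$.

Part $(b)$. Let $n_0=C_\ell$ and, for $j<\ell$, let $\epsilon_j=\epsilon/n_j$ and $n_{j+1}=n_j/\epsilon_j$. Then $n_j=\epsilon(C_\ell/\epsilon)^{2^j}$. Theorem \ref{thm:main} gives an $\epsilon_j$-regular subgroup $H\in\cB$ of index at most $n_j\leq n_\ell$, and $\epsilon_j\leq\epsilon/n_j\leq\epsilon\mu(H)$.

Part $(c)$. We may assume that $\epsilon\inv$ is an integer. Let $n_0=C_\ell$ and, for $j<\ell$, let $\epsilon_j=\epsilon/n_j!$ and $n_{j+1}=n_j/\epsilon_j$. Take $j$ and $H$ from Theorem \ref{thm:main}, and let $N$ be the normal core of $H$. Then $[G:N]\leq n_j!$, and $N\in\cB$ if $\cB$ is bi-invariant. Some union $Y$ of left cosets of $H$, and hence of $N$, satisfies $\mu(A\smd Y)\leq\epsilon_j\leq\epsilon\mu(N)$.

To bound the index, put $w_i=n_i\log n_i$, so that $w_1=O_\ell(\epsilon\inv\log\epsilon\inv)$. For $i\geq1$ we have $n_i\geq\epsilon\inv$, so $n_{i+1}\leq n_i^2\,n_i!\leq2^{2w_i}$. Hence $6w_{i+1}\leq12w_i2^{2w_i}\leq2^{6w_i}$. It follows that $n_\ell!\leq2^{w_\ell}\leq\exp^\ell(6w_1)$.
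\end{proof}

\section{Lower bounds}\label{sec:lower}

All groups in this section are finite. We will use the following observation several times. If $Y$ is a union of left cosets of $H$, and $h\in H$, then
\begin{equation}\label{eq:pair}
\text{whenever exactly one of $x,xh$ lies in $A$, one of them lies in $A\smd Y$.}
\end{equation}

\subsection{Singer sets}

The first example is the classical difference set of \cite{Singer}.

\begin{proof}[Proof of Theorem \ref{thm:lower}$(a)$]
Let $k=\ell+1$, and let $q\geq2$ be a power of $2$ with $1/(8\epsilon)\leq q<1/(4\epsilon)$. Let $G=\F_{q^k}^\times/\F_q^\times$, a cyclic group of order at least $q^\ell$. Let $A$ be the image in $G$ of $V\setminus\{0\}$, where $V$ is an $\F_q$-hyperplane of $\F_{q^k}$.

Suppose that $a_ib_j\in A$ if and only if $i\leq j$, for $1\leq i,j\leq k$, and choose representatives in $\F_{q^k}$. The hyperplane $b_j\inv V$ contains $a_1,\ldots,a_j$ but not $a_{j+1}$. So $a_1,\ldots,a_k$ are linearly independent. But they all lie in $b_k\inv V$, which is impossible. Hence $A$ is $k$-stable.

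If $hV=V$, then $V$ is a vector space over $\F_q(h)$. The degree of this field over $\F_q$ then divides both $k$ and $k-1$, so $h\in\F_q$. Thus, for $h\neq1$ in $G$, we have $|A\cap Ah|=(q^{k-2}-1)/(q-1)\leq|A|/2$, and so $|A\smd Ah|\geq|A|$. If $Y$ is a union of cosets of a nontrivial subgroup, then \eqref{eq:pair} gives $\mu(A\smd Y)\geq\mu(A)/2\geq1/(4q)>\epsilon$. So $\mu(A\smd Y)\leq\epsilon$ forces $H=1$.
\end{proof}

\subsection{Alternating chains}

Given subgroups $G=H_0>H_1>\cdots>H_\ell$, define their \textbf{alternating set} to be $A=H_1\smd\cdots\smd H_\ell$. So $x\in A$ exactly when the largest $i$ with $x\in H_i$ is odd. Write $q_i=[H_{i-1}:H_i]$ and $n_i=[G:H_i]$.

\begin{lemma}\label{lem:alt}
Let $A$ be the alternating set of $G=H_0>\cdots>H_\ell$.
\begin{enumerate}[$(a)$]
\item $A$ is $(\ell+1)$-stable.
\item Suppose $H\leq H_{i-1}$ and $H\not\leq H_i$, where $1\leq i\leq\ell$. Then every union $Y$ of left cosets of $H$ satisfies $|(A\smd Y)\cap H_{i-1}|\geq|H_i|/2$. In particular, if $H$ is $\delta$-regular, then $q_i\geq1/(2\delta)$.
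\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. We use induction on $\ell$. The cases $\ell=0$ (where $A=\emptyset$) and $\ell=1$ are clear. Let $\ell\geq2$, and suppose $a_ib_j\in A$ if and only if $i\leq j$, for $1\leq i,j\leq\ell+1$. Form the bipartite graph joining $a_i$ to $b_j$ when $i\leq j$. It is connected and $A\seq H_1$, so all $a_i\inv$ and $b_j$ lie in one left coset of $H_1$. Hence $a_ib_j\in H_1\setminus A\seq H_2$ for $i>j$. These pairs form a connected graph on $a_2,\ldots,a_{\ell+1},b_1,\ldots,b_\ell$. So, after replacing each $a_i$ by $a_ig$ and each $b_j$ by $g\inv b_j$ for a suitable $g$, these elements all lie in $H_2$. The indices $2,\ldots,\ell$ now show that $A\cap H_2$ is not $(\ell-1)$-stable in $H_2$. But this is the alternating set of $H_2>\cdots>H_\ell$, contradicting the induction hypothesis.

Part $(b)$. Fix $h\in H\setminus H_i$, and let $Z=H_i\setminus H_{i+1}$, where $H_{\ell+1}=\emptyset$. Then $|Z|\geq|H_i|/2$ and $Zh\seq H_{i-1}\setminus H_i$. So the pairs $\{x,xh\}$, for $x\in Z$, are disjoint subsets of $H_{i-1}$, and each meets $A$ exactly once. Now apply \eqref{eq:pair}. For the last statement, note that $H_{i-1}$ is a union of left cosets of $H$, so a suitable $Y$ satisfies $|(A\smd Y)\cap H_{i-1}|\leq\delta|H_{i-1}|$.
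\end{proof}

Any sequence $q_1,\ldots,q_\ell\geq2$ of powers of $2$ is realized by a chain in some $\F_2^n$. This gives the optimality of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:opt}
Suppose $\frac14>\epsilon_0\geq\cdots\geq\epsilon_{\ell-1}>0$. There is an $(\ell+1)$-stable subset of some $\F_2^n$ such that, for each $j<\ell$, every $\epsilon_j$-regular subgroup has index at least $4^{-j-1}/(\epsilon_0\cdots\epsilon_j)$.
\end{proposition}
\begin{proof}
Take an alternating set with $1/(4\epsilon_{i-1})\leq q_i<1/(2\epsilon_{i-1})$. By Lemma \ref{lem:alt}$(b)$, an $\epsilon_j$-regular subgroup is contained successively in $H_1,\ldots,H_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}$(b)$ and $(c)$]
Part $(b)$. Take an alternating set in some $\F_2^n$ with $n_{i-1}/(4\epsilon)\leq q_i<n_{i-1}/(2\epsilon)$, and let $H$ be $\epsilon\mu(H)$-regular. If $H\leq H_{i-1}$, then $H$ is $(\epsilon/n_{i-1})$-regular, and so $H\leq H_i$ by Lemma \ref{lem:alt}$(b)$. Hence $H\leq H_\ell$. Since $n_i\geq n_{i-1}^2/(4\epsilon)$, we have $n_\ell\geq(4\epsilon)^{-(2^\ell-1)}$.

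Part $(c)$. Let $q_1=\lfloor1/(3\epsilon)\rfloor\geq7$ and $q_{i+1}=(q_i-1)!/2$. Let $G=\prod_{i=1}^\ell\Alt(q_i)$, let $H_i$ consist of the elements whose first $i$ coordinates all fix the point $1$, and let $A$ be the alternating set. Suppose $H$ is normal and $\mu(A\smd Y)\leq\epsilon\mu(H)$. The factors of $G$ are nonabelian simple groups, so $H$ is a product of some of them. Assume $H\neq1$, and let $\Alt(q_i)$ be the first factor in $H$. Then $H\leq H_{i-1}$ and $H\not\leq H_i$, so Lemma \ref{lem:alt}$(b)$ gives
\[
\frac1{2q_1\cdots q_i}\leq\epsilon\mu(H)\leq\epsilon\prod_{j<i}\frac2{q_j!}.
\]
This rearranges to $2\epsilon q_i\geq\prod_{j<i}q_{j+1}$, which is false both for $i=1$ and for $i\geq2$. So $H=1$ and $[G:H]\geq q_{\ell+1}$. Finally, $q_2\geq\exp(\Omega(\epsilon\inv\log\epsilon\inv))$ and $q_{i+1}\geq2^{q_i}$ for all $i$.
\end{proof}

\subsection{Total error}

To prove Theorem \ref{thm:lower}$(d)$, we combine $d=\ell-2$ independent subgroups into a single set. The difficulty is to do so while adding only a constant to the height of the half-graphs.

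Let $d$ be large. Choose an $\F_2$-vector space $S$ with $|S|\leq4d^2$, and a set $\Sigma=\{s_1,\ldots,s_d\}\seq S$ such that, for $u\neq v$, the sum $s_u+s_v$ determines $\{u,v\}$. For instance, take $d$ points $(x,x^3)$ over a field of characteristic $2$ and order in $[d,2d)$. Let
\[
r=\lceil2\log|S|\rceil+3,\qquad R=2r^3.
\]
Call $u\in\{1,\ldots,d\}$ \textbf{exceptional} for $\Gamma\seq S$ if $s_u+\gamma+\gamma'\in\Sigma$ for some distinct $\gamma,\gamma'\in\Gamma$. Each pair $\{\gamma,\gamma'\}$ accounts for at most two values of $u$, so at most $|\Gamma|^2$ values are exceptional.

\begin{lemma}\label{lem:W}
For large $d$, there is $W\seq S\setminus\Sigma$ with the following properties.
\begin{enumerate}[$(i)$]
\item If $\Gamma,\Delta\seq S$ have size at least $R$, then $\Gamma+\Delta$ meets both $W$ and $S\setminus(W\cup\Sigma)$.
\item Suppose $|\Gamma|=p<2R$, $\gamma\in\Gamma$, and $\Gamma_0\seq\Gamma\setminus\{\gamma\}$. Then at most $2^{1-p}d+d^{2/3}$ non-exceptional $u$ satisfy $\{\gamma'\in\Gamma\setminus\{\gamma\}:s_u+\gamma+\gamma'\in W\}=\Gamma_0$.
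\end{enumerate}
\end{lemma}
\begin{proof}
Choose $W$ uniformly at random. We show that each property fails with probability $o(1)$.

For $(i)$, fix $\Gamma'\seq\Gamma$ of size $r$. At most $r^2$ translates $\beta+\Gamma'$ meet $\Sigma$ more than once, and each translate of $\Gamma'$ meets at most $r^2$ translates. So we can greedily find $\Delta'\seq\Delta$ of size $r$ with $|(\Gamma'+\Delta')\setminus\Sigma|\geq r(r-1)$. The probability that $W$ is constant on $(\Gamma'+\Delta')\setminus\Sigma$, for some pair of $r$-sets with this property, is at most $|S|^{2r}2^{1-r(r-1)}\leq2^{1-2r}$.

For $(ii)$, as $u$ ranges over the non-exceptional values and $\gamma'$ over $\Gamma\setminus\{\gamma\}$, the points $s_u+\gamma+\gamma'$ are distinct and lie outside $\Sigma$. So we are counting at most $d$ independent events, each of probability $2^{1-p}$. By Hoeffding's inequality, the bound fails with probability at most $e^{-2d^{1/3}}$. There are only $2^{O(\log^4d)}$ choices of $(\Gamma,\gamma,\Gamma_0)$.
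\end{proof}

Fix such a $W$. Given finite $\F_2$-vector spaces $V_1,\ldots,V_d$, let $G=S\times V_1\times\cdots\times V_d$ and
\[
A=\{(s,x):s\in W\}\cup\bigcup_{u=1}^d\{(s_u,x):x_u=0\}.
\]

\begin{lemma}\label{lem:Wstable}
For large $d$, and any $V_1,\ldots,V_d$, the set $A$ is $(d+3)$-stable.
\end{lemma}
\begin{proof}
Suppose $a_i+b_j\in A$ if and only if $i\leq j$, for $1\leq i,j\leq L$. We show that $L\leq d+2$. Let $\alpha_i$ and $\beta_j$ be the $S$-coordinates of $a_i$ and $b_j$. Then $\alpha_i+\beta_j\in W\cup\Sigma$ for $i\leq j$, and $\alpha_i+\beta_j\notin W$ for $i>j$.

First suppose that both sequences $(\alpha_i)$ and $(\beta_j)$ take at least $2R$ values. Choose $i$ so that $\alpha_1,\ldots,\alpha_i$ take exactly $R$ values. By Lemma \ref{lem:W}$(i)$, the $\beta_j$ with $j\geq i$ take fewer than $R$ values. But then the $\beta_j$ with $j<i$, and the $\alpha_h$ with $h>i$, each take at least $R$ values, which also contradicts Lemma \ref{lem:W}$(i)$. So, after exchanging the two sequences and reversing their order if necessary, the set $\Gamma=\{\alpha_1,\ldots,\alpha_L\}$ has size $p<2R$.

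Call $i$ a \emph{repeat} if $\alpha_i=\alpha_h$ for some $h<i$. There are $L-p$ repeats. For such $h$ and $i$, we have $a_h+b_{i-1}\in A$ and $a_i+b_{i-1}\notin A$. So $\alpha_i+\beta_{i-1}=s_u$ for some $u$, which we call the \emph{label} of $i$, and the $V_u$-coordinates of $a_h$ and $a_i$ differ. If $j\geq i$, then both $a_h+b_j$ and $a_i+b_j$ lie in $A$, so $\beta_j\neq\beta_{i-1}$. Therefore:
\begin{enumerate}[\quad(1)]
\item Distinct repeats $i$ have distinct values of $\beta_{i-1}$. In particular, repeats with the same $\alpha_i$ have distinct labels.
\end{enumerate}
Suppose the label $u$ of $i$ is not exceptional for $\Gamma$, and let $\gamma\in\Gamma\setminus\{\alpha_i\}$. Then $\gamma+\beta_{i-1}=s_u+\alpha_i+\gamma$ is not in $\Sigma$. Therefore:
\begin{enumerate}[\quad(1)]\setcounter{enumi}{1}
\item If $s_u+\alpha_i+\gamma\in W$, then $\gamma$ occurs in $(\alpha_h)$ only before position $i$. Otherwise it occurs only after position $i$.
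\end{enumerate}

Assume $p\leq2$. No two repeats $i<i'$ share a non-exceptional label $u$. Indeed, (1) would give $\alpha_i\neq\alpha_{i'}$, and then (2) would show that $s_u+\alpha_i+\alpha_{i'}$ is both in $W$ and not in $W$. If exceptional labels exist, then $\Gamma=\{\gamma,\gamma'\}$ and there are exactly two, say $u$ and $v$, with $s_u+s_v=\gamma+\gamma'$. A repeat with one of these labels has $\beta_{i-1}\in\{\gamma+s_u,\gamma+s_v\}$, so there are at most two such repeats by (1). Altogether there are at most $d$ repeats, and $L\leq d+2$.

Now assume $p\geq3$. By (1), at most $p^3$ repeats have exceptional labels. Group the other repeats $i$ according to the set $\{\alpha_h:h<i\}$, which takes at most $p$ values. If $i<i'$ lie in the same group, then $\alpha_{i'}$ occurs both before and after position $i$, so $\alpha_{i'}=\alpha_i$ by (2). Thus, within a group, $\alpha_i$ is constant and the labels $u$ are distinct. By (2), the set $\{\gamma\in\Gamma\setminus\{\alpha_i\}:s_u+\alpha_i+\gamma\in W\}$ is also constant on the group. So Lemma \ref{lem:W}$(ii)$ gives
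\[
L\leq p+p^3+p(2^{1-p}d+d^{2/3})\leq(\tfrac34+o(1))d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}$(d)$]
Let $d=\ell-2$, so that $A$ is $(\ell+1)$-stable by Lemma \ref{lem:Wstable}. Write $n_u=|V_1|\cdots|V_u|$, and choose the spaces recursively so that
\[
\frac{n_{u-1}}{2\epsilon|S|}\leq|V_u|<\frac{n_{u-1}}{\epsilon|S|}.
\]
Then $n_d\geq(2\epsilon|S|)^{-(2^d-1)}$. Suppose $\mu(A\smd Y)\leq\epsilon\mu(H)$, and let $H'$ be the subgroup of elements of $H$ with $S$-coordinate $0$. So $|H|\leq|S||H'|$.

Assume $H'\neq0$, and let $u$ be least such that some $h\in H'$ has nonzero $V_u$-coordinate. Then $\mu(H)\leq1/n_{u-1}$. The set $Z=\{(s_u,x):x_u=0\}$ is contained in $A$, while $Z+h$ is disjoint from $A$. So \eqref{eq:pair} gives
\[
\mu(A\smd Y)\geq\mu(Z)=\frac1{|S||V_u|}>\frac{\epsilon}{n_{u-1}}\geq\epsilon\mu(H),
\]
a contradiction. Hence $H'=0$ and $[G:H]\geq n_d$.
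\end{proof}

\section{Remarks on the bounds}\label{sec:rem}

We first record a consequence of Corollary \ref{cor:main}$(a)$ for groups with few subgroups.

\begin{corollary}
Let $G$, $\cB$, $A$, $\ell$ be as in Theorem \ref{thm:main}. If $\cB$ contains no proper subgroup of index at most $n$, then $\min\{\mu(A),1-\mu(A)\}\leq(C_\ell/n)^{1/\ell}$. In particular, if $p$ is prime and $A\seq\Z/p\Z$ is $k$-stable with $k\geq2$, then $A$ or its complement has size $O_k(p^{1-1/(k-1)})$.
\end{corollary}
\begin{proof}
Let $\epsilon=(C_\ell/n)^{1/\ell}$. We may assume $\epsilon\leq\frac12$. The $\epsilon$-regular subgroup given by Corollary \ref{cor:main}$(a)$ has index at most $n$, and so equals $G$. For the last statement, take $n=p-1$.
\end{proof}

\begin{remark}
Corollary \ref{cor:finite} applies to any left-invariant family $\cF$ on a finite group. So if $\ell(\cF)\leq\ell$, a single subgroup $H$ of index $O_\ell(\epsilon^{-(2^\ell-1)})$ approximates every member of $\cF$ with total error at most $\epsilon\mu(H)$. In this generality the exponent $2^\ell-1$ is exact. Indeed, let $\cF$ consist of the sets $\{x:x_u=v\}$ in $V_1\times\cdots\times V_\ell$. The sets in a ladder are distinct and share a point, so $\ell(\cF)\leq\ell$. The proof of Theorem \ref{thm:lower}$(d)$, with $S$ omitted, gives the lower bound $(2\epsilon)^{-(2^\ell-1)}$.
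\end{remark}

Two questions remain open. For a single $k$-stable set and total error $\epsilon\mu(H)$, with $k$ large, we have only placed the best exponent between $2^{k-3}-1$ and $2^{k-1}-1$. Also, our constant $C_\ell$ is doubly exponential in $\ell$ because of Fact \ref{fact:hodges}, and we do not know whether it can be made singly exponential.

\end{document}
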